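# The Navier–Stokes–Cattaneo–Christov system below Lipschitz regularity: uniform global solutions for $d\ge2$ and the sharp relaxation rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crin-Barat, Kawashima and Xu proved uniform global well-posedness of the Navier–Stokes–Cattaneo–Christov system for $d\ge3$, small relaxation time $\varepsilon^2$, and small data with $d/2+1$ derivatives at high frequency. We prove it for all $d\ge2$, uniformly on every bounded range of $\varepsilon$, and for a strictly larger class of data. We need only $d/2$ derivatives, or slightly more if $d=2$. The initial heat flux may have size $\varepsilon^{-2}$, in which case it shifts the initial temperature of the Fourier limit. For smooth limits we improve the global convergence rate from $\varepsilon$ to $\varepsilon^2$ and show that this is optimal.

## 1. Introduction

### 1.1. The system and previous results

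Choose units in which the reference density, reference temperature and heat capacity equal one. With density $\rho=1+a$ and temperature $1+\theta$, the system of [1, Appendix A] on $\mathbb R^d$ is
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla\big((1+\theta)\pi(\rho)\big)=\mathcal Au,\\
&\rho(\partial_t\theta+u\cdot\nabla\theta)+(1+\theta)\pi(\rho)\operatorname{div}u+\operatorname{div}q=\mathbb S:\nabla u,\\
&\varepsilon^2(\partial_tq+u\cdot\nabla q-q\cdot\nabla u+q\operatorname{div}u)+q=-\kappa\nabla\theta .
\end{aligned}\tag{1.1}
$$
Here $\mathbb S=\mu(\nabla u+\nabla u^T)+\mu'\operatorname{div}u\,\mathrm{Id}$ and $\mathcal Au=\operatorname{div}\mathbb S$. The function $\pi$ is smooth, and $\mu$, $\nu=2\mu+\mu'$, $\kappa$ and $\alpha=\pi'(1)$ are positive. Put $\gamma=\pi(1)$. For $\varepsilon=0$, (1.1) is the Navier–Stokes–Fourier system (NSF).

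To our knowledge, the best multidimensional result for (1.1) is due to Crin-Barat, Kawashima and Xu [1]. They assume $d\ge3$, $2\le p<d$, $p\le 2d/(d-2)$ and $\varepsilon$ small. They obtain uniform global well-posedness when
$$
\begin{aligned}
X_0^\varepsilon={}&\|(a_0,u_0,\theta_0,\varepsilon q_0)\|^{\rm low}_{\dot B^{d/2-1}_{2,1}}
+\|(\nabla a_0,u_0,\theta_0,\varepsilon q_0)\|^{\rm medium}_{\dot B^{d/p-1}_{p,1}}\\
&+\varepsilon\|(a_0,u_0,\theta_0,\varepsilon q_0)\|^{\rm high}_{\dot B^{d/2+1}_{2,1}}
\end{aligned}
$$
is small, the frequency thresholds being of order $1$ and $1/\varepsilon$. They also prove decay, and convergence to NSF at rate $\varepsilon$ in a weaker norm. They leave open both $d=2$ and the case where $\varepsilon$ is not small.

For the linear Cattaneo law, without convective terms, Hu and Racke [2] constructed small smooth solutions under a bound on the relaxation time. That bound is unnecessary in $H^3(\mathbb R^3)$; see Li, Tang and Zhang [3]. Global relaxation rates are known for a one-dimensional periodic model [4] and for smooth isentropic flows with relaxed stress [5]. The global critical theory of NSF is due to Danchin [6] and Danchin and He [7].

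### 1.2. Norms

As Christov observed [8], the flux can be eliminated. With $r=\operatorname{div}q$, the last equation of (1.1) gives
$$
\varepsilon^2\big(\partial_tr+\operatorname{div}(ur)\big)+r+\kappa\Delta\theta=0. \tag{1.2}
$$
Thus $U=(a,u,\theta,r)$ solves a closed system.

The letters $N,L$ denote dyadic numbers, and $\langle N\rangle=1+N$. The Littlewood–Paley cutoff $\Delta_{\le N}$ has symbol $1$ for $|\xi|\le N$ and $0$ for $|\xi|\ge2N$. Write $f_N=\Delta_Nf=f_{\le N}-f_{\le N/2}$. We always assume $f_{\le N}\to0$ uniformly as $N\to0$.

We use the Wiener amalgam norms
$$
\|f\|_{E_\ell}=\Big(\sum_{Q}\|f\|_{L^2(Q)}^p\Big)^{1/p},
$$
where $Q$ runs over the grid of cubes of side $\ell$. Set
$$
\ell_N=N^{-2}+N^{-1}+\varepsilon,\qquad |f|_N=N^{d/2}\|f_N\|_{E_{\ell_N}},\qquad |f|_{N,k}=\big\||f|_N\big\|_{L^k_t}.
$$
The length $\ell_N$ is the distance a wave of frequency $N$ travels before it is damped. For a weight $w$, put
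$$
\|f\|_{[w]}=\sum_N\langle N\rangle^sw(N)|f|_N,\qquad
\|f\|_{[k,w]}=\sum_N\langle N\rangle^sw(N)|f|_{N,k}.
$$
With $h=N/\langle N\rangle$, $\lambda=N^{-1}+\varepsilon$ and $\bar\lambda=\langle N\rangle^{-1}+\varepsilon$, define
$$
\begin{aligned}
\|U\|_{\mathcal Z}={}&\|a\|_{[1/h]}+\|u\|_{[\lambda]}+\|\theta\|_{[\lambda\bar\lambda]}+\varepsilon^2\|r\|_{[\lambda/\langle N\rangle]},\\
\|U\|_{\mathcal X}={}&\|a\|_{[\infty,1/h]}+\|u\|_{[\infty,\lambda]}+\|\theta\|_{[\infty,\lambda\bar\lambda]}+\varepsilon^2\|r\|_{[\infty,\lambda/\langle N\rangle]}\\
&+\|(a,\theta)\|_{[1,h]}+\|u\|_{[1,N]}+\|u\|_{[2,N\lambda]}+\|r\|_{[1,\lambda/\langle N\rangle]}.
\end{aligned}
$$
We write $\mathcal Z^s_\varepsilon$ and $\mathcal X^s_\varepsilon$ when the parameters matter. For $\varepsilon=0$ it is understood that $r=-\kappa\Delta\theta$.

### 1.3. Results

Fix an arbitrary $\varepsilon_*>0$ and
$$
d\ge2,\qquad 2\le p<4,\qquad 0\le s<1,\qquad 2d/p+s>2. \tag{1.3}
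$$
Unless indicated, constants depend only on these parameters and the physical coefficients.

**Theorem 1.** *There are $\eta_0,C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_*$ and $q_0\in L^2_{\rm loc}$, and suppose that $U_0=(a_0,u_0,\theta_0,\operatorname{div}q_0)$ satisfies $\|U_0\|_{\mathcal Z}\le\eta_0$. Then (1.1) has a global solution with $U\in C([0,\infty);\mathcal Z)$, $q\in L^\infty_{\rm loc}([0,\infty);L^2_{\rm loc})$ and*
$$\|U\|_{\mathcal X}\le C\|U_0\|_{\mathcal Z}.$$
*It is the only solution with $U\in\mathcal X$ and $q\in L^\infty_t L^2_{\rm loc}$ on bounded time intervals.*

**Theorem 2.** *Let $U^\varepsilon$ denote solutions given by Theorem 1.*

*(a) Every sequence $\varepsilon\to0$ has a subsequence along which $(a^\varepsilon,u^\varepsilon,\theta^\varepsilon)$ converges in distributions to a solution $(a,u,\vartheta)\in\mathcal X^s_0$ of NSF. The initial value of $(\rho,\rho u,\rho\vartheta)$ is the limit of*
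$$(\rho_0^\varepsilon,\ \rho_0^\varepsilon u_0^\varepsilon,\ \rho_0^\varepsilon\theta_0^\varepsilon-\varepsilon^2\operatorname{div}q_0^\varepsilon).$$

*(b) Put $s'=s+3+d/2-d/p$. There is $\eta_1>0$ such that the following holds. Suppose $(a_0,u_0,\vartheta_0)$ and $(0,0,\chi)$ have norm at most $\eta_1$ in $\mathcal Z_0^s$ and at most $A$ in $\mathcal Z_0^{s'}$. Then NSF has a global solution $(a,u,\vartheta)\in\mathcal X_0^{s'}$ with data $(a_0,u_0,\vartheta_0)$. Set*
$$
V^\varepsilon=\big(a,\ u,\ \vartheta+e^{-t/\varepsilon^2}\chi,\ -\kappa\Delta\vartheta+\varepsilon^{-2}e^{-t/\varepsilon^2}\rho\chi\big).
$$
*There are $\varepsilon_A,C_A>0$ such that, for $\varepsilon\le\varepsilon_A$ and on the whole interval $[0,\infty)$,*
$$
\|U^\varepsilon-V^\varepsilon\|_{\mathcal X^s_\varepsilon}\le C_A\big(\|U^\varepsilon(0)-V^\varepsilon(0)\|_{\mathcal Z^s_\varepsilon}+\varepsilon^2\big). \tag{1.4}
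$$

*(c) If $\vartheta\not\equiv0$ in (b), then $\liminf_{\varepsilon\to0}\varepsilon^{-2}\|U^\varepsilon-V^\varepsilon\|_{\mathcal X^s_\varepsilon}>0$ for every family $U^\varepsilon$.*

**Comparison with [1].** Every pair $(d,p)$ allowed in [1] satisfies (1.3) with $s=0$. By (2.2) below, $|f|_N$ is bounded by the normalised blocks $N^{d/2}\|f_N\|_{L^2}$ or $N^{d/p}\|f_N\|_{L^p}$ used there. The weights on the blocks of $(a,u,\theta,q)$ compare as follows.

| Frequency | [1] | Theorem 1, $s=0$ |
|---|---|---|
| $N\le1$ | $N^{-1}(1,1,1,\varepsilon)$ | $(N^{-1},N^{-1},N^{-1},\varepsilon^2)$ |
| $1\le N\le1/\varepsilon$ | $(1,N^{-1},N^{-1},\varepsilon N^{-1})$ | $(1,N^{-1},N^{-2},\varepsilon^2N^{-1})$ |
| $N\ge1/\varepsilon$ | $\varepsilon N(1,1,1,\varepsilon)$ | $(1,\varepsilon,\varepsilon^2,\varepsilon^3)$ |

Hence $\|U_0\|_{\mathcal Z}\lesssim X_0^\varepsilon$, so the smallness hypothesis of [1] implies ours. The following points are new.

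1. Both cases left open in [1] are covered. For $d=2$ it suffices that $(a_0,u_0,\theta_0,\varepsilon^2q_0)$ be small in $\dot B^0_{2,1}\cap\dot B^{1+s}_{2,1}$ for some $s\in(0,1)$.
2. For $d\ge3$ every unknown needs one derivative less. In particular, the speed of thermal waves need not be Lipschitz.
3. For $p>2$ no global $L^2$ condition is imposed at any frequency, and the restriction $p\le2d/(d-2)$ is replaced by $p<4$.
4. Only $\operatorname{div}q_0$ is subject to smallness, and it may have size $\varepsilon^{-2}$.
5. For smooth data, take $\chi=\varepsilon^2\operatorname{div}q_0/\rho_0$ and $\vartheta_0=\theta_0-\chi$. Then (1.4) gives the optimal rate $\varepsilon^2$ in the solution norm, with no preparation of the flux. If $q_0$ is smooth and independent of $\varepsilon$, one can take $\chi=0$.

Unlike points 1–4, point 5 requires a smoother limit than [1]. Concerning the last condition in (1.3), note that NSF is ill-posed in critical spaces for $d=2$ [9], and for $d=3$, $p>3$ [10].

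**Methods.** The main ingredients are the frequency-dependent amalgam norms and a wave estimate with rough coefficients (Lemma 5). The latter commutes the equation with its own generator, in the spirit of Kato [11]. We also use hypocoercive energies as in [1, 6], the Hoff–Haspot effective velocity [12], and the standard decompositions of Bony and Meyer [13]. Uniqueness is proved in Lagrangian coordinates, as for NSF in [14] and as suggested in [1].

## 2. Estimates in the amalgam norms

Translations and bi-Lipschitz changes of variables act boundedly on $E_\ell$, uniformly in $\ell$, since the image of a cube meets boundedly many cubes. Hence so do convolutions with $L^1$ kernels. Hölder's inequality gives
$$
\|f\|_{E_\ell}\lesssim\|f\|_{E_{\ell'}}\lesssim(\ell'/\ell)^{d/2-d/p}\|f\|_{E_\ell}\qquad(\ell\le\ell'). \tag{2.1}
$$
For cubes of side $1/N$, a Schwartz reproducing kernel gives
$$\sup_Q|f_N|\lesssim N^{d/2}\sum_{Q'}(1+N\operatorname{dist}(Q,Q'))^{-2d}\|f_N\|_{L^2(Q')}.$$
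Since $\ell_N\ge1/N$, we obtain
$$
\begin{gathered}
\|f_N\|_{L^\infty}+N^{d/p}\|f_N\|_{L^p}\lesssim|f|_N\le N^{d/2}\|f_N\|_{L^2},\\
|f|_N\approx N^{d/p}\|f_N\|_{L^p}\qquad(1\le N\le1/\varepsilon).
\end{gathered}\tag{2.2}
$$

Call $w$ *admissible* if $w$ is nonincreasing and $N\langle N\rangle w$ is nondecreasing. The weights $1$, $1/N$, $1/h$, $\lambda$, $\bar\lambda$, $\lambda\bar\lambda$, $\lambda/\langle N\rangle$ and $1/(N+M)$, $M>0$, are admissible.

**Lemma 3.** *(i) If $w_1,w_2,w_1w_2$ are admissible and $1/k=1/k_1+1/k_2$, then*
$$\|fg\|_{[k,w_1w_2]}\lesssim\|f\|_{[k_1,w_1]}\|g\|_{[k_2,w_2]}.$$

*(ii) Let $w$ be admissible. Let the multipliers $\mathcal T_N$ have symbols supported in $N/2\le|\xi|\le2N$, with $j$-th derivatives $O(N^{-j})$. Then*
$$
\sum_N\langle N\rangle^sw(N)N^{d/2}\|[\mathcal T_N,v\cdot\nabla]f\|_{L^1E_{\ell_N}}\lesssim\|\nabla v\|_{[1,1]}\|f\|_{[\infty,w]}.
$$
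*The same bound holds for $\|[\mathcal T,v\cdot\nabla]f\|_{[1,1]}$ if the symbol of $\mathcal T$ has $j$-th derivatives $O(w(|\xi|)|\xi|^{-j})$ for all $j\geq 0$.*

*(iii) If $\Psi$ is smooth, $\Psi(0)=0$ and $\|a\|_{L^\infty}$ is small, then $\|\Psi(a)\|_{[k,1]}\lesssim\|a\|_{[k,1]}$.*

*These statements also hold for $s\ge1$. The bounds in (i) and (ii) are tame: they hold with a sum of two products, in each of which one factor carries the index $s$ and the other the index $0$.*

*Proof.* (i) Let $L\le L'$. Then $\Delta_N(f_Lg_{L'})=0$ unless $N\approx L'$ or $N\lesssim L\approx L'$. In both cases
$$
|f_Lg_{L'}|_N\lesssim(N/L')^{2d/p}|f|_L|g|_{L'}. \tag{2.3}
$$
In the first case, put $f_L$ in $L^\infty$. In the second, use (2.2) and Bernstein's inequality from $L^{p/2}$ to $L^2$.

The first case is summed using $w_1(N)\lesssim w_1(L)$. For the second, admissibility of $w=w_1w_2$ gives
$$
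\sum_{N\lesssim L}\langle N\rangle^sw(N)(N/L)^{2d/p}\lesssim\langle L\rangle^sw(L)\sum_{N\lesssim L}(N/L)^{2d/p-1-(1-s)_+},
$$
and the last exponent is positive by (1.3).

(ii) Split $v=v_{\le N/16}+v_{>N/16}$. The commutator with the first part involves only blocks $f_L$ with $L\approx N$. By the mean value theorem in its kernel, $N^{d/2}$ times its $E_{\ell_N}$ norm is at most
$$C\sum_{L'}|\nabla v|_{L'}\sum_{L\approx N}|f|_L.$$
The same bound holds for $v_{>N/16}\cdot\nabla\mathcal T_Nf$. In $\mathcal T_N(v_{>N/16}\cdot\nabla f)$, the frequency of $f$ is at most a constant times that of $v$. So (2.3) bounds it exactly like the product of $\nabla v$ and $f$. The assertion on $\mathcal T$ follows from
$$\Delta_N[\mathcal T,v\cdot\nabla]=[\Delta_N\mathcal T,v\cdot\nabla]-[\Delta_N,v\cdot\nabla]\mathcal T.$$

(iii) Write $\Psi(a)=\sum_Lm_La_L$, where $m_L=\int_0^1\Psi'(a_{\le L/2}+\tau a_L)\,d\tau$. Then $\|\nabla^jm_L\|_{L^\infty}\lesssim L^j$. For $N\ge L$ this gives $|m_La_L|_N\lesssim(L/N)^{j-d/2}|a|_L$ for every $j$. For $N<L$, (2.1) and $\ell_N/\ell_L\le(L/N)^2$ give $|m_La_L|_N\lesssim(N/L)^{2d/p-d/2}|a|_L$. These bounds are summable because $p<4$. ∎

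Write $D=\partial_t+v\cdot\nabla$ and suppose $\|\nabla v\|_{[1,1]}\le1$. If $Df+cf=g$ with $c\ge0$, then integration of the equation for $f_N$ along the flow and Lemma 3(ii) give
$$
|f|_{N,\infty}+c|f|_{N,1}\lesssim|f(0)|_N+|g|_{N,1}+c_N,\qquad
\sum_N\langle N\rangle^sc_N\lesssim\|\nabla v\|_{[1,1]}\|f\|_{[\infty,1]}. \tag{2.4}
$$

**Lemma 4.** *Suppose a matrix symbol $\mathbf M$ satisfies, on $N/4\le|\xi|\le4N$,*
$$|e^{t\mathbf M}|\lesssim e^{-c\omega t},\qquad|\nabla_\xi^j\mathbf M|\lesssim\omega\ell_N^j\quad(1\le j\le2d).$$
*Then the associated multiplier satisfies $|e^{t\mathbf M}f|_N\lesssim e^{-c\omega t/2}|f|_N$.*

*Proof.* Repeated use of Duhamel's formula gives $|\nabla_\xi^je^{t\mathbf M}|\lesssim\ell_N^j(1+\omega t)^je^{-c\omega t}$. After inserting a cutoff and rescaling, it suffices to show that a symbol $m$ with bounded derivatives up to order $2d$ acts boundedly on $E_1$.

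Between two unit cubes at large distance $R$, its kernel can be replaced by $(\varphi|x|^{-2d})\,|x|^{2d}\check m$, where $\varphi$ is a unit bump at distance about $R$ from the origin. The Fourier transform of the first factor has $L^1$ norm $O(R^{-2d})$, and that of the second is bounded. The $L^2$ operator norm between the cubes is therefore $O(R^{-2d})$. Neighbouring cubes are handled by Plancherel's theorem. Young's inequality on $\mathbb Z^d$ concludes the proof. ∎

## 3. Thermal waves with rough coefficients

In Sections 3 and 4 we work on a bounded time interval, with constants independent of its length. The coefficients $v,b$ satisfy, for a small $\eta$,
$$
\mathfrak c:=\|v\|_{[\infty,\lambda]}+\|v\|_{[1,N]}+\|b\|_{[\infty,1]}+\|Db\|_{[1,1]}\le\eta. \tag{3.1}
$$
Let $N_0$ be the dyadic number in $[1/\varepsilon,2/\varepsilon)$. For $W=(\phi,m)$ put $\mathcal WW=((1+b)\operatorname{div}m,\kappa\nabla\phi)$.

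**Lemma 5.** *Let $\varepsilon>0$ and $\beta\ge1/(2\varepsilon^2)$. Suppose that $W_{\le N_0}=0$, $\|W\|_{[\infty,1]}<\infty$ and*
$$(D+\beta)W+\varepsilon^{-1}\mathcal WW=f.$$
*Then*
$$\varepsilon^2\|W\|_{[\infty,1]}+\|W\|_{[1,1]}\lesssim\varepsilon^2\big(\|W(0)\|_{[1]}+\|f\|_{[1,1]}\big).$$

*Proof.* Put $E=E_\varepsilon$. Its norm is equivalent to that of $E_{\ell_N}$ for $N\ge N_0$. Let $P_{N_0}=\Delta_{\le N_0}$ and $P_N=\Delta_N$ for $N>N_0$. Define
$$
\|f\|_{Y^\sigma}=\sum_{N\ge N_0}(N/N_0)^\sigma\|P_Nf\|_E,\qquad\|f\|_{Y^+}=\|f\|_Y+\varepsilon\|\nabla f\|_Y,
$$
so that $(Y^\sigma)^+=Y^{\sigma+1}$. The function $g(t)=\|\nabla v\|_{[1]}+\|Db\|_{[1]}$ has integral $O(\eta)$.

In Steps 1–3, assume that $v,b$ have bounded spatial derivatives of all orders. Let $S(t,t')$ and $S_0(t,t')$ be the propagators of $D+\beta+\varepsilon^{-1}\mathcal W$ and of $D+\beta$. By finite propagation speed and classical energy estimates, they preserve the functions with all derivatives in $E$. This justifies the computations below. Call a space *good* if both propagators have norm $\lesssim e^{-(t-t')/(4\varepsilon^2)}$ on it.

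*Step 1: $E$ is good.* For a homogeneous solution, $\mathfrak e=\kappa\phi^2/(1+b)+|m|^2$ satisfies
$$D\mathfrak e+2\beta \mathfrak e+2\kappa\varepsilon^{-1}\operatorname{div}(\phi m)\le Cg\,\mathfrak e.$$
Let $\varphi=\exp(-\delta|x-x_0|/\varepsilon)$. Since $\varepsilon|v|\lesssim\eta$,
$$\frac d{dt}\int\varphi \mathfrak e\le\big(-(1-C\delta)\varepsilon^{-2}+Cg\big)\int\varphi \mathfrak e.$$
Fix $\delta$ with $C\delta\le1/2$, apply Gronwall's lemma, and take the $\ell^{p/2}$ norm over $x_0\in\varepsilon\mathbb Z^d$. The same proof applies to $S_0$.

*Step 2: if $Y$ is $E$ or $Y^\sigma$ with $0<\sigma<d/2$, and $Y$ is good, then $Y^+$ is good.* First,
$$\|\zeta f\|_Y\lesssim\|\zeta\|_{[1]}\|f\|_Y. \tag{3.2}$$
This is clear for $E$. For $Y^\sigma$ it follows from
$$\|P_N(\zeta P_Lf)\|_E\lesssim\min(1,(L/N)^{d/2})\|\zeta\|_{[1]}\|P_Lf\|_E.$$
Indeed, if $N\gg L$, only frequencies of $\zeta$ near $N$ contribute, and $\|P_Lf\|_{L^\infty}\lesssim L^{d/2}\|P_Lf\|_E$. By (3.2), multiplication by $1+b$ is invertible on $Y$.

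The $L^2$ div–curl identity, localised to cubes of side $\varepsilon$ and applied blockwise if $Y=Y^\sigma$, now gives
$$\|W\|_{Y^+}\approx\|W\|_Y+\varepsilon\|\mathcal WW\|_Y+\varepsilon\|\operatorname{curl}m\|_Y.$$
For a homogeneous solution,
$$
(D+\beta+\varepsilon^{-1}\mathcal W)\mathcal WW=[D,\mathcal W]W,\qquad(D+\beta)\operatorname{curl}m=[D,\operatorname{curl}]m.
$$
The right sides are products of $\nabla W$ with $Db$, $\nabla v$ or $b\nabla v$. No other derivative of $b$ occurs. By (3.2) their $Y$ norms are at most $Cg\|\nabla W\|_Y$. Duhamel's formula and Gronwall's lemma prove the claim for $S$. For $S_0$, differentiate the equation and argue in the same way.

*Step 3: for every $0<\tau<d/2+1$,*
$$
\|P_NS(t,t')P_Lf\|_E\lesssim e^{-(t-t')/(4\varepsilon^2)}\min(1,(L/N)^\tau)\|P_Lf\|_E. \tag{3.3}
$$
Since $E$ and $E^+$ are good, (3.3) holds with $\tau=1$ for both propagators. If it holds for some $\tau$, then $Y^\sigma$ is good for $0<\sigma<\tau$. If also $\sigma<d/2$, Step 2 gives (3.3) with exponent $\sigma+1$. Finitely many iterations prove the claim.

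*Step 4: rough coefficients.* The coefficients $v_{\le n},b_{\le n}$ satisfy (3.1) with $C\eta$ in place of $\eta$. This follows from Lemma 3, the bound $n\|v_{>n}\|_{[1,1]}\lesssim\eta$, and
$$(\partial_t+v_{\le n}\cdot\nabla)b_{\le n}=(Db)_{\le n}-[\Delta_{\le n},v\cdot\nabla]b-v_{>n}\cdot\nabla b_{\le n}.$$
Put $\sigma=d/2+s\ge1$. Then $W\in L^\infty E^+$. So $W$ solves the regularised system with an additional source tending to zero in $L^1E$. Apply Duhamel's formula and (3.3) with $\sigma<\tau<d/2+1$, and let $n\to\infty$ in each block. Taking time norms and summing with weight $N^\sigma$ gives the asserted estimate, with the extra term $\varepsilon^2N_0^\sigma\|P_{N_0}f\|_{L^1E}$ on the right.

Since $P_{N_0}W=0$, we have $P_{N_0}f=P_{N_0}\big(v\cdot\nabla W+\varepsilon^{-1}(b\operatorname{div}m,0)\big)$. The extra term is thus at most
$$C\eta N_0^{\sigma-1}\|\nabla W\|_{L^1E}\lesssim\eta\|W\|_{[1,1]},$$
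and it is absorbed. ∎

## 4. The uniform linear estimate

Consider
$$
\begin{aligned}
Da+\operatorname{div}u&=F,&\qquad \partial_tu-\mathcal Au+\nabla(\alpha a+\gamma\theta)&=G,\\
D\theta+\gamma\operatorname{div}u+(1+b)r&=H,&\varepsilon^2(Dr+r\operatorname{div}v)+r+\kappa\Delta\theta&=I,
\end{aligned}\tag{4.1}
$$
and set
$$\|(F,G,H,I)\|_{\mathcal Y}=\|F\|_{[1,1/h]}+\|G\|_{[1,1/N]}+\varepsilon\|G\|_{[2,1/N]}+\|H\|_{[1,\lambda\bar\lambda]}+\|I\|_{[1,\lambda/\langle N\rangle]}.$$

**Proposition 6.** *Let $0\le\varepsilon\le\varepsilon_*$, with $I=0$ if $\varepsilon=0$. If $\eta$ in (3.1) is small enough, every solution $U\in\mathcal X$ of (4.1) satisfies*
$$\|U\|_{\mathcal X}\lesssim\mathcal D:=\|U(0)\|_{\mathcal Z}+\|(F,G,H,I)\|_{\mathcal Y}.$$

*Proof.* For a dyadic $K\ge1$ put
$$\mathcal E=C_K(\mathcal D+\eta\|U\|_{\mathcal X})+K^{-1}\|U\|_{\mathcal X}.$$
Only constants with subscript $K$ depend on $K$. We show that $\|U\|_{\mathcal X}\lesssim\mathcal E$. The result then follows by choosing first $K$ large and then $\eta$ small.

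Regard (4.1) as the system with $v=0$, $b=0$ and sources
$$\tilde F=F-v\cdot\nabla a,\qquad G,\qquad\tilde H=H-v\cdot\nabla\theta-br,\qquad\tilde I=I-\varepsilon^2\operatorname{div}(vr).$$
Lemma 3 and $\varepsilon\le\lambda$ give
$$
\begin{aligned}
\|v\cdot\nabla a\|_{[1,1/N]}&\lesssim\|v\|_{[2,1]}\|a\|_{[2,1]},\\
\|v\cdot\nabla\theta\|_{[1,\lambda/\langle N\rangle]}&\lesssim\|v\|_{[\infty,\lambda]}\|\theta\|_{[1,h]},\\
\|br\|_{[1,\lambda/\langle N\rangle]}+\varepsilon^2\|vr\|_{[1,1/\langle N\rangle]}&\lesssim\|(b,\varepsilon v)\|_{[\infty,1]}\|r\|_{[1,\lambda/\langle N\rangle]}.
\end{aligned}
$$
The $L^2_t$ norms are controlled by interpolation. Hence
$$
\|\tilde F\|_{[1,1/N]}+\|\tilde H\|_{[1,\lambda/\langle N\rangle]}+\|\tilde I\|_{[1,1/(N\langle N\rangle)]}\lesssim\mathcal D+\eta\|U\|_{\mathcal X}. \tag{4.2}
$$

*Step 1: frequencies $N\le8K$.* Take the Fourier transform of the homogeneous constant-coefficient system and omit hats. The solenoidal velocity solves a heat equation. With $u_\parallel=i\xi\cdot u/|\xi|$ and $y=r/(\sqrt\kappa|\xi|)$, the other equations are
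$$
\begin{aligned}
a'&=-|\xi|u_\parallel,& u_\parallel'&=-\nu|\xi|^2u_\parallel+|\xi|(\alpha a+\gamma\theta),\\
\theta'&=-|\xi|(\gamma u_\parallel+\sqrt\kappa y),\qquad&\varepsilon^2y'&=-y+\sqrt\kappa|\xi|\theta.
\end{aligned}
$$
The energy $\mathcal L=\alpha|a|^2+|u_\parallel|^2+|\theta|^2+\varepsilon^2|y|^2$ satisfies $\mathcal L'=-2\nu|\xi|^2|u_\parallel|^2-2|y|^2$. For $|\xi|\le32K$,
$$
\begin{aligned}
\big(\varepsilon^2|\xi|\operatorname{Re}y\bar\theta\big)'&\ge\tfrac{\sqrt\kappa}2|\xi|^2|\theta|^2-C_K(|y|^2+|\xi|^2|u_\parallel|^2),\\
\big(|\xi|\operatorname{Re}u_\parallel\bar a\big)'&\ge\tfrac\alpha2|\xi|^2|a|^2-C_K|\xi|^2(|u_\parallel|^2+|\theta|^2).
\end{aligned}
$$
Subtract these two cross terms from $\mathcal L$, with respective coefficients $1\gg\delta_1\gg\delta_2>0$ depending on $K$. The result is equivalent to $\mathcal L$ and decays at rate $c_K|\xi|^2$.

Now split off $r(0)e^{-t/\varepsilon^2}$ from $r$. The remainder vanishes at $t=0$, and the temperature equation acquires the source $-r(0)e^{-t/\varepsilon^2}$. After decreasing $c_K$, its Duhamel contribution is at most $C_K\varepsilon^2|r(0)|e^{-c_K|\xi|^2t}$. So the semigroup acting on $(a,u,\theta,\varepsilon^2r)$ is bounded by $C_Ke^{-c_K|\xi|^2t}$. The last variable is absent if $\varepsilon=0$.

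In these variables, the entries of the generator that contain $\varepsilon^{-2}$ are independent of $\xi$. Its derivatives are therefore bounded by $C_K$, and Lemma 4 applies with $\omega=N^2$. We obtain
$$
|(a,u,\theta,\varepsilon^2r)|_{N,\infty}+N^2|(a,u,\theta)|_{N,1}+|r|_{N,1}
\le C_K\big(|(a,u,\theta,\varepsilon^2r)(0)|_N+|(\tilde F,G,\tilde H,\tilde I)|_{N,1}\big). \tag{4.3}
$$
The bound for $|r|_{N,1}$ comes from the last equation, which gives
$$|r|_{N,1}\lesssim\varepsilon^2|r(0)|_N+N^2|\theta|_{N,1}+|\tilde I|_{N,1}. \tag{4.4}$$
Sum (4.3) with weight $1/N$, and interpolate for the $L^2_t$ norm of $u$. By (4.2), the frequencies $N\le8K$ contribute $O(\mathcal E)$ to $\|U\|_{\mathcal X}$.

*Step 2: a thermal estimate with loss.* For $N>K$ we have $\ell_N\approx\lambda\approx\bar\lambda$. The thermal part of the norm is measured by
$$\Theta_N=\lambda^2|\theta|_{N,\infty}+|\theta|_{N,1}+\frac\lambda N\big(\varepsilon^2|r|_{N,\infty}+|r|_{N,1}\big).$$
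For the system $\theta'=-r$, $\varepsilon^2r'=-r+\kappa|\xi|^2\theta$, we have
$$
\frac12\frac d{dt}\big(|\theta-\varepsilon^2r|^2+|\varepsilon^2r|^2+2\kappa\varepsilon^2|\xi|^2|\theta|^2\big)=-\kappa|\xi|^2|\theta|^2-\varepsilon^2|r|^2.
$$
Thus $(\theta,\varepsilon^2r/(N\lambda))$ decays at rate $c\lambda^{-2}$. The only nonconstant entry of its generator is $\kappa|\xi|^2/(N\lambda)$, so Lemma 4 applies with $\omega=\lambda^{-2}$. For $\varepsilon=0$ this is just the heat equation. Using (4.4) when $\varepsilon N\le1$, and $\lambda\approx\varepsilon$ otherwise, we get
$$
\Theta_N\lesssim\lambda^2\big(|\theta(0)|_N+|\tilde H|_{N,1}+N|u|_{N,1}\big)+\frac\lambda N\big(\varepsilon^2|r(0)|_N+|\tilde I|_{N,1}\big).
$$
Divide by $N\lambda=1+\varepsilon N$. Since $\lambda/N\lesssim1/K$, (4.2) yields
$$
\sum_{N>K}N^s\frac{\Theta_N}{1+\varepsilon N}\lesssim\mathcal E. \tag{4.5}
$$

*Step 3: the effective velocity.* Put $\Pi=(\alpha a+\gamma\theta)/\nu$ and, at frequencies $N>K$, $z=u-\nabla\Delta^{-1}\Pi$. Then
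$$
\partial_tz-\mathcal Az=G-\nu^{-1}\nabla\Delta^{-1}\big(\alpha\tilde F+\gamma\tilde H-\gamma r-(\alpha+\gamma^2)\operatorname{div}u\big).
$$
Lemma 4 applies to $\mathcal A$ with $\omega=N^2$, so
$$
N|z|_{N,1}\lesssim N^{-1}\big(|z(0)|_N+|G|_{N,1}\big)+N^{-2}|(\tilde F,\tilde H,r,\operatorname{div}u)|_{N,1}.
$$
Since $N^{-2}|r|_{N,1}\le\Theta_N/(1+\varepsilon N)$, (4.2) and (4.5) give
$$\sum_{N>K}N^{s+1}|z|_{N,1}\lesssim\mathcal E. \tag{4.6}$$

*Step 4: removing the loss.* We claim that
$$\sum_{N>K}N^s\Theta_N\lesssim\mathcal E. \tag{4.7}$$
For $\varepsilon=0$ this is (4.5). Otherwise let $M=\max(K,N_0)$. Step 1 and (4.5) cover $N\le8M$.

Put $P=1-\Delta_{\le4M}$ and $\mathcal T=\nabla\Delta^{-1}P$. Define
$$
2\beta=\varepsilon^{-2}+\gamma^2/\nu,\qquad c_1=\alpha\gamma/\nu,\qquad c_2=\gamma^2/\nu-\beta,\qquad\psi=r+c_1a+c_2\theta.
$$
Note that $\beta+|c_2|\lesssim\varepsilon^{-2}$ and $\varepsilon^{-2}+c_2=\beta$. Then (4.1) gives
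$$
D\theta+\beta\theta+\psi=H-\gamma(\operatorname{div}u-\Pi)-br,\qquad D\psi+\beta\psi+\varepsilon^{-2}\kappa\Delta\theta=R,
$$
where
$$
R=\varepsilon^{-2}I-r\operatorname{div}v+c_1(F-\operatorname{div}u)+c_2(H-\gamma\operatorname{div}u-br)+\beta(c_1a+c_2\theta).
$$
Hence $W=(P\theta,\varepsilon\mathcal T\psi)$ satisfies the hypotheses of Lemma 5, with $f=(f^1,f^2)$ given by
$$
\begin{aligned}
f^1&=P(H-\gamma\operatorname{div}z)+bP(c_1a+c_2\theta)-[P,b]r-[P,v\cdot\nabla]\theta,\\
f^2&=\varepsilon\mathcal TR-\varepsilon[\mathcal T,v\cdot\nabla]\psi.
\end{aligned}
$$
For $N\ge M$ we have $\lambda\approx\varepsilon$. In particular $\varepsilon^2\|W(0)\|_{[1]}\lesssim\mathcal D$. We check that $\varepsilon^2\|f\|_{[1,1]}\lesssim\mathcal E$.

- The first term of $f^1$ is controlled by $\mathcal D$ and (4.6). The second contributes $O(\eta\|U\|_{\mathcal X})$.
- Write $[P,b]r=P(b\,r_{\le4M})-(bPr)_{\le4M}$. For $N\lesssim M$ we have $\varepsilon^2\le C_K\lambda/\langle N\rangle$. By Lemma 3(i), both terms contribute at most $C_K\eta\|r\|_{[1,\lambda/\langle N\rangle]}$.
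- By Lemma 3(ii), the two transport commutators contribute at most
$$C\eta\big(\varepsilon^2\|\theta\|_{[\infty,1]}+\varepsilon^3\|\psi\|_{[\infty,1/(N+M)]}\big)\lesssim\eta\|U\|_{\mathcal X}.$$
- Finally,
$$
\varepsilon^3\|\mathcal TR\|_{[1,1]}\lesssim\sum_{N>M}N^s\Big(\frac\varepsilon N\big|(I,F,H,\ \varepsilon^2r\operatorname{div}v,\ br,\ a,\ \operatorname{div}u)\big|_{N,1}+\frac{|\theta|_{N,1}}{\varepsilon N}\Big).
$$
The terms $I,F,H$ contribute $O(\mathcal D)$, and the two products contribute $O(\eta\|U\|_{\mathcal X})$. The terms $a$ and $\operatorname{div}u$ contribute $O(K^{-1}\|U\|_{\mathcal X})$. The last term is bounded by (4.5).

For $N\ge16M$ we have $|\theta|_N+(\varepsilon/N)|r|_N\lesssim|W|_N+K^{-1}|a|_N$. Lemma 5 therefore proves (4.7).

*Step 5: density and velocity.* The density solves
$$Da+(\alpha/\nu)a=F-(\operatorname{div}u-\Pi)-(\gamma/\nu)\theta.$$
By (2.4), (4.6) and (4.7), $\sum_{N>K}N^s(|a|_{N,\infty}+|a|_{N,1})\lesssim\mathcal E$. Lemma 4 and Young's inequality in time, applied to the velocity equation, give
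$$
\begin{aligned}
N^{-1}|u|_{N,\infty}+|u|_{N,2}+N|u|_{N,1}&\lesssim N^{-1}|u(0)|_N+N^{-1}|G|_{N,1}+|\Pi|_{N,1},\\
\varepsilon|u|_{N,\infty}+\varepsilon N|u|_{N,2}&\lesssim\varepsilon|u(0)|_N+\varepsilon N^{-1}|G|_{N,2}+\varepsilon|\Pi|_{N,2}.
\end{aligned}
$$
Since $\varepsilon|\theta|_{N,2}\le\Theta_N$, summation over $N>K$ completes the proof. ∎

## 5. Proof of Theorem 1

### 5.1. Nonlinear terms

Put $b_0=1/\rho-1$, $b_1=\pi'(\rho)/\rho-\alpha$ and $b_2=\pi(\rho)/\rho-\gamma$. These are smooth functions of $a$ vanishing at $0$. The system for $U$ is (4.1) with $v=u$, $b=b_0$ and source $\mathcal N(U)=(F,G,H,0)$, where
$$
\begin{aligned}
F&=-a\operatorname{div}u,\\
G&=-u\cdot\nabla u+b_0\mathcal Au-b_1\nabla a-b_2\nabla\theta-(\alpha+b_1)\theta\nabla a,\\
H&=-b_2\operatorname{div}u-(\gamma+b_2)\theta\operatorname{div}u+(1+b_0)\mathbb S:\nabla u.
\end{aligned}
$$
Moreover $Db_0=(1+b_0)\operatorname{div}u$, so small solutions satisfy (3.1). For $U,U'$ small in $\mathcal X$, we claim that
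$$
\|\mathcal N(U)-\mathcal N(U')\|_{\mathcal Y}\lesssim(\|U\|_{\mathcal X}+\|U'\|_{\mathcal X})\|U-U'\|_{\mathcal X}. \tag{5.1}
$$
By interpolation and Lemma 3(iii), $\|U\|_{\mathcal X}$ controls
$$
\|(a,b_i,\varepsilon u)\|_{[\infty,1]},\qquad\|(a,b_i,u,\theta_{\le1},\varepsilon\theta,\varepsilon\nabla u)\|_{[2,1]},\qquad\|(\nabla u,\theta_{>1})\|_{[1,1]}.
$$
Multiplication by $b_i$ is bounded in all the source norms. Up to such a factor, each term of $G$ has the form $f\nabla g$, with $(f,g)$ one of $(u,u)$, $(b_0,\nabla u)$, $(b_1,a)$, $(b_2,\theta)$, $(\theta,a)$. Both norms of $G$ are then bounded using this list and
$$\|f\nabla g\|_{[k,1/N]}\lesssim\|f\|_{[k_1,1]}\|g\|_{[k_2,1]}.$$
For the remaining terms,
$$
\begin{gathered}
\|a\operatorname{div}u\|_{[1,1/h]}+\|\theta\operatorname{div}u\|_{[1,\lambda\bar\lambda]}\lesssim\big(\|a\|_{[\infty,1/h]}+\|\theta\|_{[\infty,\lambda\bar\lambda]}\big)\|\nabla u\|_{[1,1]},\\
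\|(b_2\operatorname{div}u,\ \mathbb S:\nabla u)\|_{[1,\lambda\bar\lambda]}\lesssim\|(b_2,\nabla u)\|_{[2,\bar\lambda]}\|\nabla u\|_{[2,\lambda]},
\end{gathered}
$$
and $\bar\lambda\lesssim\min(1,\lambda)$. The same estimates apply to differences, after writing differences of $b_i$ by the integral mean value formula. This proves (5.1).

### 5.2. Existence

Approximate $U_0$ in $\mathcal Z$ by data $U_0^n\in H^\infty$ with spectrum in an annulus. To do so, truncate the dyadic sum and multiply by a slowly varying band-limited cutoff. This converges because $p<\infty$.

We construct $U^n$ by a time delay. Let $\bar U(t)=U^n(t-1/n)$, with $\bar U=0$ for $t<1/n$. Put $v=\bar u$, and let $b$ solve $Db=(1+b)\operatorname{div}v$ with $b(0)=b_0(a_0^n)$. Let $U^n$ solve (4.1) with data $U_0^n$ and source $\mathcal N(\bar U)$.

On each successive interval of length $1/n$, this is a linear symmetrisable hyperbolic–parabolic system for $(a,u,\theta,\nabla\theta,r)$ with known smooth coefficients. It has an $H^\infty$ solution by the standard energy estimate for $(a,u,\theta)\in H^j$ and $r\in H^{j-1}$.

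The $\mathcal X$ norm of $U^n$ is finite on bounded intervals. This is clear at high frequency. At low frequency it follows from (4.3): the sources there are products of $L^2$ functions, so their blocks satisfy $|\cdot|_N=O(N^d)$.

By (2.4), $\mathfrak c\lesssim\|U_0^n\|_{\mathcal Z}+\|\bar U\|_{\mathcal X}$ as long as the right side is small. Proposition 6 and (5.1) then give
$$\|U^n\|_{\mathcal X(0,T+1/n)}\le C\|U_0^n\|_{\mathcal Z}+C\|U^n\|^2_{\mathcal X(0,T)}.$$
If $\eta_0$ is small, induction yields $\|U^n\|_{\mathcal X}\le2C\|U_0^n\|_{\mathcal Z}$ on $[0,\infty)$.

Fix $\varepsilon>0$. Since $d\ge2$, we have the following bounds, uniformly in $n$ and locally in time:

- $a^n,u^n,\theta^n$ and $b$ are bounded in $L^\infty_t(L^\infty\cap H^1_{\rm loc})$;
- $\nabla u^n$ is bounded in $L^2_t(L^\infty\cap H^1_{\rm loc})$;
- $r^n$ is bounded in $L^\infty_tL^2_{\rm loc}$;
- the time derivatives of $U^n$ and $b$ are bounded in $L^2_tH^{-1}_{\rm loc}$.

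By the Aubin–Lions lemma, along a subsequence $a^n,u^n,\theta^n,b$ and $\nabla u^n$ converge strongly in $L^2_{\rm loc}$, and $r^n$ converges weakly. The delayed functions have the same limits, so we can pass to the limit in the equations. The limit of $b$ solves the same transport problem as $b_0(a)$, hence equals it.

Fatou's lemma gives the bound in $\mathcal X$. Each block is continuous in time by the equations, and the series converges uniformly. Thus $U\in C([0,\infty);\mathcal Z)$.

### 5.3. The heat flux

Let $X$ be the flow of $u$, which is bi-Lipschitz, and let $J=\det\nabla X$. The Piola transform $\tilde q=J(\nabla X)^{-1}q\circ X$ satisfies $\operatorname{div}\tilde q=J(\operatorname{div}q)\circ X$. It turns the last equation of (1.1) into
$$
\varepsilon^2\partial_t\tilde q+\tilde q=-\mathbb K\nabla(\theta\circ X),\qquad\mathbb K=\kappa J(\nabla X)^{-1}(\nabla X)^{-T}. \tag{5.2}
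$$
This determines $q\in L^\infty_{\rm loc}L^2_{\rm loc}$ uniquely from $q_0$ and $U$. By (1.2), $J\,r\circ X$ solves the divergence of (5.2), with initial value $\operatorname{div}q_0$. Hence $r=\operatorname{div}q$, and (1.1) holds.

### 5.4. Uniqueness

Constants may now depend on $\varepsilon$ and on the two solutions. Let $\mathcal M=L^\infty\cap W^{1,k}_{\rm uloc}$. Here $k=d$ if $d\ge3$. If $d=2$, then $s>0$, and we choose $k>2$ with $1-2/k\le s$.

Interpolation between $L^2$ and $L^\infty$ gives $\|\nabla f_N\|_{L^k_{\rm uloc}}\lesssim N^{1-d/k}|f|_N$ for $N\ge1$. So $a,u,\theta\in L^\infty_t\mathcal M$ and $\nabla u\in L^2_t\mathcal M$. The algebra $\mathcal M$ is preserved by bi-Lipschitz changes of variables.

Let $L^2_*,H^1_*$ be the spaces with weight $\exp(-\sqrt{1+|y|^2})$. Sobolev's inequality on unit cubes gives
$$\|fg\|_{H^1_*}+\|g\nabla f\|_{L^2_*}\lesssim\|f\|_{\mathcal M}\|g\|_{H^1_*}. \tag{5.3}$$

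Write each solution in its own Lagrangian coordinates, keeping the names $u,\theta$. In addition to (5.2), we have $\rho=\rho_0/J$ and
$$
\rho_0\partial_tu=\operatorname{div}\Sigma,\qquad\rho_0\partial_t\theta+\operatorname{div}\tilde q=\Sigma:\nabla u,\qquad\Sigma=\mathcal C\nabla u-(1+\theta)\mathcal P.
$$
Here $\mathcal P=\pi(\rho_0/J)\operatorname{cof}\nabla X$, and $\mathcal C$ is a smooth function of $\nabla X$ with $\operatorname{div}(\mathcal C(\mathrm{Id})\nabla\,\cdot)=\mathcal A$.

Let $\delta$ denote the difference of two solutions with the same data. For $T\le1$ set
$$
Y=\sup_{[0,T]}\|(\delta u,\delta\theta,\delta\tilde q)\|_{L^2_*},\qquad Z=\sup_{[0,T]}\|\nabla\delta X\|_{H^1_*},\qquad g=1+\sum_{i=1,2}\|\nabla u_i\|_{\mathcal M}.
$$
Then $Y,Z$ are finite, $g\in L^2_t$, and $\|\nabla X_i-\mathrm{Id}\|_{\mathcal M}\le\int_0^Tg$. Subtracting the equations (5.2) gives
$$
\mathbb K_1^{-1}(\varepsilon^2\partial_t\delta\tilde q+\delta\tilde q)+\nabla\delta\theta=-\mathbb K_1^{-1}\delta\mathbb K\,\nabla\theta_2. \tag{5.4}
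$$
By (5.3), the right side is $O(Z)$ in $L^2_*$. Also
$$
\|\delta\Sigma-\mathcal C_1\nabla\delta u\|_{L^2_*}\lesssim g(Y+Z),\qquad
\|\delta(\Sigma:\nabla u)\|_{L^2_*}\lesssim g\|\nabla\delta u\|_{L^2_*}+g^2(Y+Z).
$$
Test the three difference equations in $L^2_*$ against $\delta u$, $\delta\theta$ and $\delta\tilde q$. The thermal cross terms cancel, apart from a derivative of the weight. For small $T$, the viscous term controls $\|\nabla\delta u\|^2_{L^2_*}$ up to $CY^2$. Young's inequality then gives
$$Y^2\lesssim(Y^2+Z^2)\int_0^Tg^2. \tag{5.5}$$

It remains to bound $Z$, which contains one more derivative than this estimate controls. Let $\Phi=\int_0^t\delta\theta$. Integrating (5.4) in time, by parts in the first term, gives
$$\|\Phi\|_{H^1_*}\lesssim Y+TZ.$$
Next, $\rho_0\delta u=\operatorname{div}\int_0^t\delta\Sigma$, and
$$
\int_0^t\delta\Sigma=\mathcal C_1\nabla\delta X-\mathcal P_1\Phi+\int_0^t\big(\partial_t\mathcal P_1\,\Phi-\partial_t\mathcal C_1\nabla\delta X+\delta\mathcal C\,\nabla u_2-(1+\theta_2)\delta\mathcal P\big).
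$$
By (5.3), it follows that $\|\mathcal A\delta X\|_{L^2_*}\lesssim Y+Z\int_0^Tg$. Since $\|\delta X\|_{L^2_*}\le TY$, elliptic regularity yields $Z\lesssim Y$ for small $T$. Then (5.5) forces $Y=Z=0$.

The argument can be restarted at any time at which the solutions agree, so they agree for all time. ∎

## 6. Proof of Theorem 2

### Part (a)

Put $\delta=\min(1,d/p+s-1)$, which is positive by (1.3). By (2.2), the following hold uniformly in $\varepsilon$:

- $a^\varepsilon$ is uniformly small;
- $a^\varepsilon,u^\varepsilon$ are bounded in $L^\infty_tH^\delta_{\rm loc}$;
- $\nabla u^\varepsilon,\theta^\varepsilon$ are bounded in $L^2_tH^\delta_{\rm loc}$.

Moreover $\varepsilon\|r^\varepsilon\|_{[2,\lambda/\langle N\rangle]}\lesssim1$ and $\lambda\ge\varepsilon^{1-\delta}N^{-\delta}$. Hence $\varepsilon^2r^\varepsilon=O(\varepsilon^\delta)$ in $L^2_tL^2_{\rm loc}$.

By the equations and (5.1), $\partial_ta^\varepsilon$ and $\partial_tu^\varepsilon$ are bounded in $L^1_{\rm loc}H^{-1}_{\rm loc}$. The Aubin–Lions–Simon lemma gives a subsequence along which $a^\varepsilon,u^\varepsilon,\nabla u^\varepsilon$ converge strongly, and $\theta^\varepsilon$ weakly, in $L^2_{\rm loc}([0,\infty)\times\mathbb R^d)$.

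Subtracting (1.2) from the temperature equation gives
$$
\partial_t(\rho\theta-\varepsilon^2r)+\operatorname{div}\big((\rho\theta-\varepsilon^2r)u\big)+(1+\theta)\pi(\rho)\operatorname{div}u-\kappa\Delta\theta=\mathbb S:\nabla u.
$$
This equation and the conservative mass and momentum equations are affine in $\theta$. We can therefore pass to the limit in their weak forms, including the initial terms. Fatou's lemma gives the bound in $\mathcal X_0^s$.

### Part (b)

*The limit solution.* For $\varepsilon=0$, Proposition 6 does not use Lemma 5, which is the only place where its proof needs $s<1$. With the tame form of Lemma 3, the same proof gives
$$\|U\|_{\mathcal X_0^{s'}}\lesssim\mathcal D^{s'}+\mathfrak c^{s'}\|U\|_{\mathcal X_0^s},$$
assuming smallness of $\mathfrak c$ only at index $s$. Superscripts indicate the regularity index. The scheme of §5.2 thus satisfies $\|U^n\|_{\mathcal X_0^s}\lesssim\eta_1$ and
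$$\|U^n\|_{\mathcal X_0^{s'}(0,T+1/n)}\lesssim A+\eta_1\|U^n\|_{\mathcal X_0^{s'}(0,T)}.$$
In the limit we obtain a solution $(a,u,\vartheta,r)$ of NSF, with $r=-\kappa\Delta\vartheta$. Its norm is $O(\eta_1)$ in $\mathcal X_0^s$ and $O(A)$ in $\mathcal X_0^{s'}$. Its temperature equation and (4.2) bound $\|\partial_t\vartheta\|_{[1,\langle N\rangle^{-2}]}$ at index $s'$ by $CA$.

*Bounds on the profile.* Let $\varepsilon\le1$. By (2.1), passing from the parameter $0$ to $\varepsilon$ increases block norms by at most $C(1+\varepsilon N)^{d/2-d/p}$. So, in the norms with parameters $(s,\varepsilon)$,
$$
\|(a,u,\vartheta,\chi)\|_{[\infty,\langle N\rangle^2/N]}+\|(a,\vartheta)\|_{[2,\langle N\rangle]}+\|r\|_{[1,1/h]}+\|\partial_t\vartheta\|_{[1,N]}\le C_A. \tag{6.1}
$$
The weights in $\mathcal X$ increase by at most $C(1+\varepsilon\langle N\rangle)^3$, once the $L^\infty_t$ norm of $\varepsilon^2r$ is expressed through $\vartheta$. Furthermore,
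$$(1+\varepsilon\langle N\rangle)^{s'-s}\lesssim1+\varepsilon\langle N\rangle^{s'-s}.$$
The layer terms in $V^\varepsilon$ have $\mathcal X$ norm at most $C(1+\|a\|_{[\infty,1]})\|\chi\|_{[\lambda\bar\lambda]}$. Hence $\|V^\varepsilon\|_{\mathcal X}\lesssim\eta_1$ once $\varepsilon A\le\eta_1$.

*The residual.* Insert $V^\varepsilon$ into the system of §5.1. The mass equation holds exactly. The other three residuals are
$$
\begin{gathered}
e^{-t/\varepsilon^2}\rho^{-1}\nabla(\pi(\rho)\chi),\qquad
e^{-t/\varepsilon^2}\big(u\cdot\nabla\chi+\rho^{-1}\pi(\rho)\chi\operatorname{div}u\big),\\
\varepsilon^2\big(\partial_tr+\operatorname{div}(ur)\big)+e^{-t/\varepsilon^2}(\rho u\cdot\nabla\chi+\kappa\Delta\chi).
\end{gathered}
$$
We have $\lambda\bar\lambda\lesssim1/h$, $\lambda/\langle N\rangle\le1/N$ and
$$\|e^{-t/\varepsilon^2}\|_{L^1_t}+\varepsilon\|e^{-t/\varepsilon^2}\|_{L^2_t}\lesssim\varepsilon^2.$$
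By (6.1) and Lemma 3, the residual has $\mathcal Y$ norm at most $C_A\varepsilon^2$.

*Stability.* Write $V^\varepsilon=(a,u,\theta^*,r^*)$ and $\delta U=U^\varepsilon-V^\varepsilon$. Then $\delta U$ solves (4.1) with $v=u^\varepsilon$ and $b=b_0(a^\varepsilon)$. Its source is $\mathcal N(U^\varepsilon)-\mathcal N(V^\varepsilon)$, minus the residual, minus
$$
\big(\delta u\cdot\nabla a,\ \ 0,\ \ \delta u\cdot\nabla\theta^*+\delta b_0\,r^*,\ \ \varepsilon^2\operatorname{div}(\delta u\,r^*)\big).
$$
On a time interval $\mathcal I$, Lemma 3 bounds the $\mathcal Y$ norm of this last vector by $C\Gamma(\mathcal I)\|\delta U\|_{\mathcal X(\mathcal I)}$, where
$$\Gamma(\mathcal I)=\|(a,\theta^*)\|_{[2,\langle N\rangle]}+\|r^*\|_{[1,1/h]}\quad\text{(norms over }\mathcal I).$$
By (6.1), $\Gamma(\mathbb R_+)\le C_A$. For disjoint intervals, Minkowski's inequality gives $\sum_i\Gamma(\mathcal I_i)^2\le\Gamma(\mathbb R_+)^2$. We can therefore split $\mathbb R_+$ into $O_A(1)$ intervals on which $\Gamma$ is below any fixed small constant.

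On each such interval, with left endpoint $t_i$, apply Proposition 6 and (5.1). For $\eta_0,\eta_1$ small enough, absorption gives
$$\|\delta U\|_{\mathcal X(\mathcal I_i)}\lesssim\|\delta U(t_i)\|_{\mathcal Z}+C_A\varepsilon^2.$$
Iterating over the intervals proves (1.4).

### Part (c)

Suppose $\|\delta U\|_{\mathcal X}=o(\varepsilon^2)$ along a sequence. The layer is exponentially small for $t>0$. Hence, in distributions on $\{t>0\}$,
$$r^\varepsilon\to r,\qquad r^\varepsilon+\kappa\Delta\theta^\varepsilon=o(\varepsilon^2).$$
Moreover, Lemma 3 gives
$$\|u^\varepsilon r^\varepsilon-ur^*\|_{[1,\lambda/\langle N\rangle]}\lesssim\varepsilon^{-1}\|\delta U\|_{\mathcal X}\to0.$$
Divide (1.2) by $\varepsilon^2$ and pass to the limit. We obtain $\partial_tr+\operatorname{div}(ur)=0$.

Thus $r/\rho$ is transported by the flow, and $\|(r/\rho)(t)\|_{L^\infty}$ is constant in time. By (6.1) it is integrable on $(0,\infty)$, so $r=0$. Then $\Delta\vartheta=0$, every dyadic block of $\vartheta$ vanishes, and $\vartheta\equiv0$. This contradicts the hypothesis. ∎
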